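\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\title{Short Proofs of the Bounds on Conflict-Free Colorings of Cyclic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Q}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CF}{\chi_{cf}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}
\maketitle

\begin{abstract}
Lee and Smorodinsky bounded the conflict-free chromatic number of the facet hypergraph of a cyclic polytope in every even dimension, and found its order of magnitude in eight dimensions. Their proofs rely on the Even Cycle Theorem, on the Tur\'an number of generalized theta graphs, and on several constructions of graphs of large girth. We give short proofs of all these bounds which use none of those results. The main step is a single argument on a breadth-first search tree that yields the lower bound in all even dimensions at once. We also give a short proof of their theorem on 2-interval hypergraphs.
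\end{abstract}

\section{Introduction}
\subsection{Conflict-free coloring of cyclic polytopes}

A coloring of the vertices of a hypergraph $H$ is \emph{conflict-free} (a \emph{CF-coloring}) if on each hyperedge some color occurs exactly once. We write $\CF(H)$ for the least number of colors in such a coloring. The notion arose from frequency assignment \cite{ELRS} and has been studied for many geometric hypergraphs; see the survey \cite{survey}.

The \emph{cyclic polytope} $\mathsf{C}_d(n)$ is the convex hull of $n\geq d+1$ points on the moment curve $t\mapsto(t,t^2,\dots,t^d)$. We label the points by $[n]=\{1,\dots,n\}$ in their order along the curve. The vertex sets of the facets form a $d$-uniform hypergraph $\FC_d(n)$. Lee and Smorodinsky \cite{LS} observed that three colors suffice for odd $d$. For $d=2l$ they showed that $\CF(\FC_d(n))$ is governed by a Tur\'an type problem, in which one forbids all subgraphs with exactly $l$ edges and minimum degree at least $2$. This links the coloring problem to the girth conjecture of Erd\H{o}s \cite{Erdos}.

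Their reduction is short, and the difficulty lies in the graph theory that follows it. For the lower bounds, they apply the Even Cycle Theorem of Bondy and Simonovits \cite{BS} when $l$ is even. When $l\geq7$ is odd, they apply a theorem of Liu and Yang \cite{LY} on generalized theta graphs, which extends work of Faudree and Simonovits \cite{FS} and has a long inductive proof. For the upper bounds they use projective planes, Benson's graphs of girth $8$ and $12$ \cite{Benson}, and the graphs of Lazebnik, Ustimenko and Woldar \cite{LUW,LV}.

In this paper we solve the required graph problems directly. Apart from Gale's description of the facets, we use only textbook facts such as Euler's theorem on circuits and the Vandermonde determinant.

\subsection{Results}

\textbf{Cyclic polytopes.} Throughout, $d=2l\geq4$ is fixed, implied constants may depend on $d$, and
\[
\kappa=\begin{cases} l/2=d/4 & \text{if $l$ is even,}\\ \lfloor l/3\rfloor=\lfloor d/6\rfloor & \text{if $l$ is odd.}\end{cases}
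\]

\begin{theorem}[Lower bounds]\label{thm:lower}
For every even $d\geq4$, we have $\CF(\FC_d(n))=\Omega(n^{\kappa/(\kappa+1)})$.
\end{theorem}

\begin{theorem}[Sharp bounds]\label{thm:sharp}
The bound of Theorem \ref{thm:lower} is attained in the following dimensions:
\[
\CF(\FC_d(n))=\begin{cases}
\Theta(n^{1/2}) & \text{for } d=4,6,10,\\
\Theta(n^{2/3}) & \text{for } d=8,14,\\
\Theta(n^{3/4}) & \text{for } d=12,18,22,\\
\Theta(n^{5/6}) & \text{for } d=20.
\end{cases}
\]
\end{theorem}

\begin{theorem}[General upper bounds]\label{thm:general}
For every even $d\geq12$, we have $\CF(\FC_d(n))=O(n^{1-1/\lfloor3\kappa/2\rfloor})$.
\end{theorem}

Since $\kappa\geq1$, Theorem \ref{thm:lower} contains all three parts of \cite[Theorem 1.2]{LS}. Theorem \ref{thm:sharp} is \cite[Theorem 1.3]{LS} with the case $d=22$ added. The exponent in \cite[Theorem 1.4]{LS}, stated for $d\geq16$, equals $1-1/\lfloor 3k/2\rfloor$ with $k=\lfloor d/4\rfloor\geq\kappa$. Hence Theorem \ref{thm:general} recovers that result, and improves it when $d\equiv2\pmod4$.

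\smallskip
\textbf{The proofs and earlier work.} The passage between colorings and graphs, by palette graphs and Eulerian circuits, is due to Lee and Smorodinsky. We reprove it in a form that needs no assumption on parity or connectivity.

Our main contribution is Lemma \ref{lem:ball}, which replaces both \cite{BS} and \cite{LY}. Its setting is classical: the proofs of the Even Cycle Theorem in \cite{BS,Verstraete,Pikhurko} also find a dense graph between two levels of a breadth-first search tree, and close a path in it through different branches below a common ancestor. See \cite{JM} for this method in hypergraphs and \cite{FY} for a recent proof of another kind. The classical proofs choose the dense graph first, and then need a lemma on cycles with a chord to reach the right branch. We sort the edges by common ancestor and split the branches at random \emph{before} choosing the dense graph. Then every walk of the right parity ends in a suitable branch. Odd $l$ needs only one more path of the tree, since we are free to accept any subgraph of minimum degree at least $2$.

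All of Theorem \ref{thm:sharp} comes from one family, the graphs of Wenger \cite{Wenger}, for which we follow Conlon's description and argument \cite{Conlon}. They suffice because the forbidden subgraphs other than $C_l$ are already excluded by girth larger than $2l/3$. For Theorem \ref{thm:general} we give a short construction of graphs with the density and girth of those in \cite{LUW}. Its sources are discussed before Lemma \ref{lem:matrix}.

\smallskip
\textbf{2-interval hypergraphs.} Let $\II_n^2$ be the hypergraph on $[n]$ whose hyperedges are the unions of two intervals that have at least three elements in total. The next result is \cite[Theorem 1.5]{LS}, where it is derived from Walecki's decomposition of the complete graph. We color by a formula instead.

\begin{theorem}\label{thm:interval}
$\CF(\II_n^2)=\Theta(\sqrt n)$.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec:cyclic} contains the proofs of Theorems \ref{thm:lower}, \ref{thm:sharp} and \ref{thm:general}, and Section \ref{sec:interval} that of Theorem \ref{thm:interval}. Section \ref{sec:discussion} closes with two remarks and a question.

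\section{CF-chromatic numbers of cyclic polytopes}\label{sec:cyclic}

\subsection{Preliminaries}

Gale's evenness criterion (see \cite{Ziegler}) says that a $d$-subset of $[n]$ is a facet exactly when each of its maximal runs of consecutive integers that avoids $1$ and $n$ has even size. Call a set $\{i,i+1\}\subseteq[n]$ a \emph{pair}. As $d=2l$ is even, the criterion has two immediate consequences.
\begin{itemize}
\item[(G1)] Every union of $l$ disjoint pairs is a facet.
\item[(G2)] Every facet that does not contain $1$ is a union of $l$ disjoint pairs.
\end{itemize}

Graphs are simple unless stated otherwise, and $G$ has $|G|$ vertices and $e(G)$ edges. A \emph{trail} is a walk that repeats no edge. We use two standard facts. First, every graph has a bipartite subgraph with at least half of its edges. Second, a graph $G$ with an edge has a connected subgraph of minimum degree at least $e(G)/|G|$: delete vertices of smaller degree one at a time, and take a component of what remains.

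\begin{definition}
A graph is \emph{$l$-free} if it has no subgraph with exactly $l$ edges and minimum degree at least $2$.
\end{definition}

\subsection{Palette graphs and lower bounds}

The lower bounds follow from one estimate, which is the content of \cite[Lemma 2.6]{LS}.

\begin{lemma}\label{lem:extremal}
Let $k\geq1$, and suppose that $l$ is even and $l\geq2k$, or that $l$ is odd and $l\geq3k$. Then an $l$-free graph on $c$ vertices has at most $20kl\,c^{1+1/k}$ edges.
\end{lemma}

We first deduce the theorem, by the argument of \cite{LS}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take a CF-coloring of $\FC_d(n)$ with $c$ colors, and consider the $\lfloor n/2\rfloor$ disjoint pairs $\{2i-1,2i\}$. By (G1), any $l$ of them form a facet. In particular, no $l$ of them have the same set of colors.

Let $G$ be the \emph{palette graph}: its vertices are the colors, and its edges are the two-element color sets of these pairs. A subgraph of $G$ with $l$ edges and minimum degree at least $2$ would give a facet without a unique color, so $G$ is $l$-free. Lemma \ref{lem:extremal} with $k=\kappa$ now gives
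\[
\lfloor n/2\rfloor\leq(l-1)(e(G)+c)=O(c^{1+1/\kappa}).\qedhere
\]
\end{proof}

The heart of Lemma \ref{lem:extremal} is the case of small radius, where the bound is linear.

\begin{lemma}\label{lem:ball}
Let $k$ and $l$ be as in Lemma \ref{lem:extremal}. Let $G$ be an $l$-free bipartite graph in which every vertex is within distance $k$ of a vertex $o$. Then $e(G)\leq5kl|G|$.
\end{lemma}

\begin{proof}
Suppose that $e(G)>5kl|G|$, and let $T$ be a breadth-first search tree rooted at $o$. We count a vertex among its own descendants.

\smallskip
\emph{Finding a dense subgraph.} Since $G$ is bipartite, each edge outside $T$ has the form $ab$, where $b$ is one level deeper than $a$. Call the lowest common ancestor $r$ of $a$ and $b$ the \emph{top} of this edge. As $a$ is not the parent of $b$, the vertices $a$ and $b$ descend from two different children of $r$. Color the vertices red or blue, independently and uniformly at random. Call $ab$ \emph{good} if $a$ descends from a red child of $r$ and $b$ from a blue one. This has probability $1/4$, and more than $4kl|G|$ edges lie outside $T$. So we can fix a coloring with more than $kl|G|$ good edges.

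Let $G_r$ consist of the good edges with top $r$ and their ends. A vertex has at most $k$ proper ancestors, so $\sum_r|G_r|\leq k|G|$. Hence $e(G_r)>l|G_r|$ for some $r$, and this $G_r$ has a connected subgraph $H$ of minimum degree at least $l$.

Let $A$ and $B$ be the sets of vertices of $H$ that descend from red and from blue children of $r$, respectively. Each edge of $H$ joins a vertex of $A$ to a vertex of $B$ one level deeper. Since $H$ is connected, there is an $h\leq k$ such that all of $B$ lies $h$ levels below $r$ and all of $A$ lies $h-1$ levels below $r$. Write $P_w$ for the path in $T$ from $w\in A\cup B$ to $r$. By the coloring, \emph{$P_a$ and $P_b$ have no common edge for any $a\in A$ and $b\in B$.}

\smallskip
\emph{Finding a forbidden subgraph.} Take any $b\in B$. Let $X$ be a set of neighbors of $b$ in $H$, with $|X|=1$ if $l$ is even and $|X|=2$ if $l$ is odd. Let $S$ be the union of the paths $bx\cup P_x$ over $x\in X$. Each of these paths has $h$ edges, so
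\[
m:=l-e(S)-h\geq l-(|X|+1)k\geq0 .
\]
If $|X|=1$, then $m=l-2h$ is even.

Start at $b$ if $m$ is even, and at a vertex of $X$ if $m$ is odd. Walk $m$ steps in $H$, never using an edge of $S$ or an edge used before. This is possible because fewer than $l$ edges are excluded at each step. By parity we arrive at a vertex $b'\in B$, and we continue along $P_{b'}$ to $r$. The result is a trail $Q$ with $m+h$ edges, none of them in $S$. Thus $S\cup Q$ has exactly $l$ edges.

The only vertices that can have degree $1$ in $S$ are $r$ and, when $|X|=1$, the vertex $b$. The trail $Q$ ends at $r$, and starts at $b$ when $|X|=1$, so these vertices gain an edge. Every vertex of $Q$ outside $S$ is an inner vertex of $Q$. Hence $S\cup Q$ has minimum degree at least $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extremal}]
Let the graph have $e>0$ edges. It has a bipartite subgraph $G$ of minimum degree $\delta\geq e/(2c)$. Let $V_i$ be the ball of radius $i$ around a fixed vertex of $G$. As $|V_0|=1$ and $|V_k|\leq c$, some $i\in[k]$ satisfies $|V_i|\leq c^{1/k}|V_{i-1}|$. The graph $G[V_i]$ contains all edges of $G$ that meet $V_{i-1}$. By Lemma \ref{lem:ball},
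\[
\tfrac12\delta|V_{i-1}|\leq e(G[V_i])\leq5kl|V_i|\leq5kl\,c^{1/k}|V_{i-1}|.
\]
Therefore $e\leq2c\delta\leq20kl\,c^{1+1/k}$.
\end{proof}

\subsection{Upper bounds}

Two lemmas reduce the upper bounds to the construction of graphs without certain cycles. The first is a variant of \cite[Lemma 2.10]{LS} and of a remark in \cite[Section 4]{LS}.

\begin{lemma}\label{lem:euler}
If some $l$-free graph $G$ has $c$ vertices and at least $n$ edges, then $\CF(\FC_d(n))\leq2c$.
\end{lemma}

\begin{proof}
Add a vertex $w$. Join it by one edge to each vertex of odd degree, and by two parallel edges to each vertex of even degree. The resulting multigraph is connected and has even degrees. Let $v_1=w,v_2,\dots,v_n$ be the first $n$ vertices of an Eulerian circuit. Give $i\in[n]$ the color $v_i$ if $v_i\neq w$, and otherwise a \emph{private} color used nowhere else. Since $w$ has degree at most $2c$, there are at most $c$ private colors.

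A facet with a private color has a unique color. Any other facet avoids $1$, so by (G2) it consists of $l$ disjoint pairs. These correspond to $l$ distinct edges of $G$. As $G$ is $l$-free, some vertex lies in exactly one of those edges, and it is a unique color on the facet.
\end{proof}

\begin{lemma}\label{lem:girth}
A graph of girth $g>2l/3$ with no cycle of length $l$ is $l$-free.
\end{lemma}

\begin{proof}
Let $F$ be a subgraph with $l$ edges and minimum degree at least $2$. Each component of $F$ contains a cycle. If $F$ had only one cycle, it would be connected with $e(F)=|F|$, hence $2$-regular, hence a cycle of length $l$. So $F$ contains two distinct cycles $C$ and $C'$. Their symmetric difference is nonempty and has even degrees, so it contains a cycle too. Each edge of $C\cup C'$ lies in exactly two of $C$, $C'$ and $C\triangle C'$. This gives $2l\geq3g$, a contradiction.
\end{proof}

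\textbf{Sharp bounds.} For $k\geq1$ and a prime power $q$, the \emph{Wenger graph} $W_k(q)$ is the following incidence graph. One side consists of the points of $\Fq^k$. The other side has, for each \emph{label} $z\in\Fq$, one vertex for each of the $q^{k-1}$ lines with direction $(1,z,\dots,z^{k-1})$. In particular, $W_1(q)=K_{q,q}$. The graph has $2q^k$ vertices and $q^{k+1}$ edges.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bounds are Theorem \ref{thm:lower}. For the upper bounds we recall the argument of \cite{Conlon}.

\begin{claim*}
If $j\in\{2,3,5\}$ and $j\leq k$, then $W_k(q)$ has no cycle of length $2j$.
\end{claim*}

Such a cycle passes through $j$ lines. Consecutive lines meet, so their labels differ. The differences of consecutive points sum to zero, and each is a nonzero multiple of the direction of the line joining them. Any $k$ or fewer directions with distinct labels are linearly independent, by Vandermonde. Hence each label on the cycle occurs at least twice. As $j\leq5$, there are only two labels and they alternate, which forces $j=4$. This proves the claim.

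Now let $k=\kappa$. The claim gives the last row of the following table.
\[
\begin{array}{c|cccc}
l=d/2 & 2,3,5 & 4,7 & 6,9,11 & 10\\ \hline
k & 1&2&3&5\\
\text{girth of $W_k(q)$ is at least} & 4&6&8&8
\end{array}
\]
In each case the girth exceeds $2l/3$. There is no cycle of length $l$, by bipartiteness for odd $l$ and by the claim for even $l\geq4$. So $W_k(q)$ is $l$-free by Lemma \ref{lem:girth}. Let $q$ be the least power of $2$ with $q^{k+1}\geq n$. Lemma \ref{lem:euler} gives $\CF(\FC_d(n))\leq4q^k=O(n^{k/(k+1)})$.
\end{proof}

\textbf{General dimensions.} The statement of the next lemma is due to Lazebnik, Ustimenko and Woldar \cite{LUW}; see \cite{Taranchuk} for a simplified proof of the girth bound for their graphs. We include a short proof by $2\times2$ matrices. Obtaining large girth by reducing a matrix group modulo an ideal goes back to Margulis \cite{Margulis}. The use of the determinant to double the order of a congruence is familiar from \cite{LPS,BuserSarnak}. A closely related coset model of the graphs in \cite{LUW} was recently used to bound their eigenvalues \cite{YCZS}.

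\begin{lemma}\label{lem:matrix}
For every $k\geq2$ and every prime power $q$, there is a $q$-regular bipartite graph with at most $q^{\lfloor3k/2\rfloor}$ edges and girth at least $2k+2$.
\end{lemma}

\begin{proof}
Put $\mu=\lfloor k/2\rfloor+1$ and $\nu=\lceil k/2\rceil$, so that $\mu+\nu=k+1$ and $\nu\leq\mu\leq\nu+1$. Let $R$ be the ring of matrices $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ over $\Fq[t]$ with $t\mid\gamma$. Those with $t^\nu\mid\beta$ and $t^\mu\mid\alpha,\gamma,\delta$ form a two-sided ideal $J$ of $R$, because $\nu\leq\mu\leq\nu+1$. For $a,b\in\Fq$, put
\[
u(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad v(b)=\begin{pmatrix}1&0\\bt&1\end{pmatrix}.
\]
Their images in $R/J$ form two groups $U$ and $V$ of order $q$, with trivial intersection. Let $\Gamma$ be the group they generate. Our graph has the left cosets of $U$ and of $V$ as vertices, and an edge joining $gU$ to $gV$ for each $g\in\Gamma$. It is simple, bipartite and $q$-regular.

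Every product of the matrices $u(a)$ and $v(b)$ has $\alpha(0)=1$, $\gamma(0)=0$ and $\alpha\delta=1+\beta\gamma$. So $\delta$ modulo $t^\mu$ is determined by $\alpha,\gamma$ modulo $t^\mu$ and $\beta$ modulo $t^\nu$. Therefore the number of edges is $|\Gamma|\leq q^{2(\mu-1)+\nu}=q^{\lfloor3k/2\rfloor}$.

Along a cycle of length $2j$, the quotients $g^{-1}g'$ of consecutive edges are nontrivial and lie alternately in $U$ and $V$. Thus there are nonzero $a_i,b_i\in\Fq$ for which
\[
M=\prod_{i=1}^ju(a_i)v(b_i)=\prod_{i=1}^j\begin{pmatrix}1+a_ib_it&a_i\\b_it&1\end{pmatrix}
\]
satisfies $M-I\in J$. The polynomial $\tr M$ has degree exactly $j$, with leading coefficient $\prod_ia_ib_i$. On the other hand, $2-\tr M=\det(M-I)$ is divisible by $t^{\mu+\nu}=t^{k+1}$. Hence $j\geq k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $d\geq12$ we have $\kappa\geq2$. Put $p=\lfloor3\kappa/2\rfloor$, and let $q$ be the least power of $2$ with $q^p\geq n$. Take enough disjoint copies of the graph of Lemma \ref{lem:matrix}, with $k=\kappa$, to obtain between $q^p$ and $2q^p$ edges. Their union is $q$-regular, so it has at most $4q^{p-1}$ vertices. It is bipartite with girth at least $2\kappa+2$, which exceeds $l$ for even $l$ and $2l/3$ for odd $l$. By Lemmas \ref{lem:girth} and \ref{lem:euler}, $\CF(\FC_d(n))\leq8q^{p-1}=O(n^{1-1/p})$.
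\end{proof}

\section{CF-chromatic number of the 2-interval hypergraph}\label{sec:interval}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
In a CF-coloring with $c$ colors, the pairs $\{2i-1,2i\}$ have distinct color sets. So $\lfloor n/2\rfloor\leq\binom{c+1}{2}$, which is the lower bound.

For the upper bound we use blocks and separators, as in \cite{LS}. Let $m=\lceil\sqrt n\,\rceil$, and cut $[n]$ into at most $m$ intervals, called \emph{blocks}, of size at most $m$. The last element of each block gets a private color. Any other element, say the $j$th element of the $s$th block, gets color $j$ if $j$ is odd and color $j+4s$ if $j$ is even. This uses at most $6m$ colors, and no color repeats within a block.

Suppose that a hyperedge $I_1\cup I_2$ has no unique color. It has no private color, so each of $I_1$ and $I_2$ lies within a block. The two blocks must be different and the two intervals must have the same color set. In particular, $|I_1|=|I_2|\geq2$. But on such an interval in the $s$th block, the least even color minus the least odd color is $4s\pm1$. Thus the color set determines the block, a contradiction.
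\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\textbf{The Even Cycle Theorem.} When $l=2k$, the walk in the proof of Lemma \ref{lem:ball} can be chosen to avoid $X$ and all previously visited vertices. Then $S\cup Q$ is a cycle of length $2k$. So the same argument proves that a $C_{2k}$-free graph on $c$ vertices has at most $40k^2c^{1+1/k}$ edges, although with a worse constant than in \cite{Verstraete,Pikhurko}.

\smallskip
\textbf{The girth conjecture.} Suppose that for all large $c$ there are graphs with $c$ vertices, $\Omega(c^{1+1/\kappa})$ edges and girth greater than $2\kappa$, as Erd\H{o}s conjectured. Their bipartite subgraphs are $l$-free by Lemma \ref{lem:girth}, so Lemma \ref{lem:euler} shows that Theorem \ref{thm:lower} is then sharp. Benson's graphs of girth $12$ \cite{Benson} supply the case $\kappa=5$, and hence $\CF(\FC_d(n))=\Theta(n^{5/6})$ also for $d=30$ and $d=34$. The smallest even dimension that our theorems leave open is $16$, where the exponents of the two bounds are $4/5$ and $5/6$.

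\begin{Q}
Is $\CF(\FC_{16}(n))=\Theta(n^{4/5})$?
\end{Q}

\end{document}
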